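# The measured Cheeger inequality from the triangle inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Cheeger inequality for measured graphs of Li, Špakula and Zhang. Vertex expansion says that taking maxima over neighbourhoods increases norms by a definite factor, and the triangle inequality turns this into a Poincaré inequality. The proof is the same for every exponent $p\ge1$. Using minima as well gives the optimal constant. The method also proves the other two principal theorems of their paper, on reversible walks and on generalised expanders.

## 1. Introduction

Let $(V,E)$ be a finite graph and $m$ a nonzero finite measure on $V$. Write $\partial A$ for the set of vertices outside $A$ that have a neighbour in $A$. Call $A$ *small* if $m(A)\le m(V)/2$. The *Cheeger constant* is
$$c=\min\{m(\partial A)/m(A): A\text{ small},\ m(A)>0\}.$$
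For $1\le p<\infty$ put
$$\|f\|_p^p=\sum_u m(u)|f(u)|^p,\qquad \mathcal E_p(f)=\sum_u m(u)\sum_{v\sim u}|f(u)-f(v)|^p .$$
When $m$ has full support, the *spectral gap* is
$$\lambda=\min_{f\text{ nonconstant}}\frac{\mathcal E_2(f)}{\operatorname{Var}_m f},\qquad \operatorname{Var}_m f=\min_b\|f-b\|_2^2 .$$
This is the gap of [8, Definition 3.18], since $2\mathcal E_2(f)$ is the sum of $(m(u)+m(v))|f(u)-f(v)|^2$ over ordered adjacent pairs. Both $\mathcal E_2$ and $\operatorname{Var}_m$ split over real and imaginary parts, so real functions suffice.

The main theorem of [8] is the following.

**Theorem 1** ([8, Theorem 3.24]). *Let $(V,E)$ be connected, with at least two vertices and valency at most $K$. Let $s\in(0,1)$, and suppose that $s\,m(v)\le m(u)\le m(v)/s$ whenever $u\sim v$. Then*
$$\frac{c^2s^3(1+s)}{2K^3}\le\lambda\le\frac{2(1+s)Kc}{s}.$$

### Previous proofs and bounds

The difficulty is in the lower bound. The proof in [8] builds an auxiliary reversible walk and proves an edge Cheeger inequality for it, using an eigenfunction and two different measures. It then compares the measures, the Cheeger constants and the spectral gaps.

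The literature on Cheeger inequalities, which for vertex expansion goes back to Alon [1], offers three other routes.

1. **Edge expansion.** Apply the weighted edge Cheeger inequality (see Lawler–Sokal [7]) with edge weights $m(u)+m(v)$. Edge expansion is at least $(1+s)c$ and weighted degrees relative to $m$ are at most $K(1+s)/s$, so $\lambda\ge s(1+s)c^2/(2K)$. The work lies in the cited inequality. Its proof uses the co-area formula, a factorisation of $g(u)^2-g(v)^2$, Cauchy–Schwarz and a degree estimate.

2. **Evolving sets.** Montenegro [11, §4.2] bounds the gap of a reversible chain below by $\frac12P_0(\sqrt{1+c}-1)^2$, where $P_0$ is the least positive off-diagonal transition probability. Here this gives $\lambda\ge\frac{1+s}{2}(\sqrt{1+c}-1)^2$.

3. **A vertex co-area formula.** The method of Bobkov, Houdré and Tetali [3] gives a numerical multiple of $(\sqrt{1+c}-1)^2$, independent of $K$ and $s$. One splits the function at a median and applies a co-area formula to the largest increment of $g^2$ at each vertex. One then expands the square, applies Cauchy–Schwarz to the cross term, and solves a quadratic inequality. A recent version is Benjamini–Salez [2, Lemma 2.1].

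The third is the simplest earlier argument I know.

### What is new

We keep the median, the level sets and the neighbourhood maximum $Mg$ from the third route. We estimate the norm of $Mg$ itself, rather than increments of $g^2$. The analytic part of the proof then becomes one line:
$$(1+c)^{1/p}\|g\|_p\le\|Mg\|_p\le\|g\|_p+\mathcal E_p(g)^{1/p}.$$

For $p=2$ this streamlines [3]: one triangle inequality replaces the expansion, the cross-term estimate and the quadratic inequality. I claim no novelty for the expression $(\sqrt{1+c}-1)^2$ or for its independence of $K$ and $s$. Since no algebra of squares remains, all exponents are covered at once. In [8], other exponents need Schoenberg's embedding theorem for $p<2$ and Matoušek's extrapolation [10] for $p>2$.

Section 2 is the entire proof of Theorem 1. The remaining sections give further results.

- **Section 3** proves $\lambda\ge\frac{2+c}{1+c}(\sqrt{1+c}-1)^2$ and its $\ell^p$ analogue, and shows that they are optimal for every $c>0$. To my knowledge this sharp form is new.
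- **Section 4** proves the Cheeger and $L^p$-Poincaré inequalities for reversible walks by the same method.
- **Section 5** proves the generalised expander theorem of [8] without the structure theorem of [9] and without any reduction to bounded measure ratio.

No result from the references is used in the proofs.

## 2. Proof of Theorem 1

A *median* of $f:V\to\mathbb R$ is a number $b$ such that $\{f>b\}$ and $\{f<b\}$ are both small. One always exists. The following proposition needs neither connectedness nor full support.

**Proposition 2.** *Let $c>0$, and suppose that $m(\partial A)\ge c\,m(A)$ for every small $A$. Put $q=1+c$. If $1\le p<\infty$ and $f:V\to\mathbb R$ has median $b$, then*
$$\mathcal E_p(f)\ge(q^{1/p}-1)^p\,\|f-b\|_p^p .$$

*Proof.* Let $g\ge0$ have small support, and let $Mg(u)$ be the maximum of $g$ over $u$ and its neighbours. For $t>0$ the set $A=\{g>t\}$ is small, and $\{Mg>t\}=A\cup\partial A$. Hence $m\{Mg>t\}\ge q\,m\{g>t\}$. Integrating against $pt^{p-1}dt$ gives
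$$\|Mg\|_p\ge q^{1/p}\|g\|_p. \tag{1}$$
Each $Mg(u)-g(u)$ is zero or equals $g(v)-g(u)$ for some neighbour $v$. By the triangle inequality,
$$\mathcal E_p(g)^{1/p}\ge\|Mg-g\|_p\ge(q^{1/p}-1)\|g\|_p. \tag{2}$$

The positive and negative parts $g_\pm$ of $f-b$ have small support, and they satisfy
$$g_+^p+g_-^p=|f-b|^p,\qquad \sum_\pm|g_\pm(u)-g_\pm(v)|^p\le|f(u)-f(v)|^p. \tag{3}$$
The second relation holds because it is an equality for $p=1$. Apply (2) to $g_+$ and $g_-$ and add the $p$-th powers. ∎

**Lower bound.** It remains to compare constants. Put $x=K/s$. The neighbours of any vertex $u$ have total mass at most $x\,m(u)$, so $c\le x$. If $x\ge2$, Proposition 2 gives
$$\lambda\ge\frac{c^2}{(1+\sqrt{1+c})^2}\ge\frac{c^2}{4+2c}\ge\frac{c^2}{4x}\ge\frac{c^2}{x^3}.$$
If $x<2$, the graph is a single edge $uv$, and
$$\lambda=\frac{(m(u)+m(v))^2}{m(u)m(v)}\ge4>\frac{c^2}{x^3}.$$
In both cases $\lambda\ge c^2s^3/K^3$. This suffices, since $(1+s)/2<1$.

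**Upper bound.** Let $A$ attain $c$, and use the usual test function $1_A$. We have $\operatorname{Var}_m1_A=m(A)\bigl(1-m(A)/m(V)\bigr)\ge m(A)/2$, while
$$\mathcal E_2(1_A)=\sum_{v\in\partial A}\ \sum_{u\in A,\,u\sim v}\bigl(m(u)+m(v)\bigr)\le K(1+1/s)\,c\,m(A).$$
Dividing completes the proof of Theorem 1. ∎

## 3. The optimal constant

**Theorem 3.** *In Proposition 2 the constant can be replaced by*
$$\kappa_p=(1+1/q)(q^{1/p}-1)^p .$$
*In particular, every finite measured graph with full support and Cheeger constant $c>0$ satisfies*
$$\lambda\ge\kappa_2=\frac{2+c}{1+c}\bigl(\sqrt{1+c}-1\bigr)^2\ge\frac{c^2}{2(1+c)}.$$
*For every $c>0$ and $p\ge1$, the constant $\kappa_p$ is best possible, and so is the bound $\lambda\ge\kappa_2$. This remains true among paths whose measure ratio is bounded in terms of $c$.*

*Proof.* Let $g\ge0$ have small support, and let $Lg(u)$ be the minimum of $g$ over $u$ and its neighbours. Then $0\le Lg\le M(Lg)\le g$. Applying (1) to $Lg$ gives $\|Lg\|_p\le q^{-1/p}\|g\|_p$.

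If $Lg(u)<g(u)<Mg(u)$, the minimum and maximum are attained at different neighbours of $u$. Therefore
$$\mathcal E_p(g)\ge\|Mg-g\|_p^p+\|g-Lg\|_p^p\ge\Bigl((q^{1/p}-1)^p+(1-q^{-1/p})^p\Bigr)\|g\|_p^p=\kappa_p\|g\|_p^p .$$
Now use (3) as before. The bound $\kappa_2\ge c^2/(2q)$ follows from $(1+\sqrt q)^2\le2(1+q)$.

For optimality, take the path $0,1,\dots,n+1$, where $n\ge1$, with
$$m(0)=q/c,\qquad m(i)=q^{-i}\quad(1\le i\le n),\qquad m(n+1)=q^{-n}/c .$$
The ratios of adjacent masses depend only on $c$. For $k\ge1$ the tail $\{k,\dots,n+1\}$ has mass $q^{1-k}/c$. In particular, vertex $0$ carries more than half the total mass.

A nonempty small set $A$ therefore has least element $k\ge1$, and
$$m(\partial A)\ge m(k-1)\ge q^{1-k}\ge c\,m(A).$$
Equality holds for $A=\{n+1\}$, so the Cheeger constant is exactly $c$.

Let $f(i)=q^{i/p}$ for $1\le i\le n$, and $f(0)=f(n+1)=0$. Its median is $0$, and $\|f\|_p^p=n$. Each of the $n-1$ inner edges contributes exactly $\kappa_p$ to $\mathcal E_p(f)$. The two end edges contribute $1+q^2/c$ and $q/c$. Hence $\mathcal E_p(f)/\|f\|_p^p\to\kappa_p$ as $n\to\infty$.

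For $p=2$, the sum $\sum_i m(i)f(i)=\sum_{i=1}^nq^{-i/2}$ stays bounded, and $m(V)=(q+1)/c$. Thus $\operatorname{Var}_mf=n-O(1)$, and $\lambda\to\kappa_2$. ∎

## 4. Vector-valued functions and reversible walks

### Vector-valued functions

For every real $f$ and $b$, convexity gives
$$\sum_{u,v}m(u)m(v)|f(u)-f(v)|^p\le2^p\,m(V)\,\|f-b\|_p^p. \tag{4}$$
Under the hypothesis of Proposition 2 we therefore have
$$\sum_{u,v}m(u)m(v)\|f(u)-f(v)\|^p\le\frac{2^p\,m(V)}{(q^{1/p}-1)^p}\sum_um(u)\sum_{v\sim u}\|f(u)-f(v)\|^p \tag{5}$$
for real $f$.

This extends to complex $f$, because $|z|^p$ is a fixed multiple of $\int_0^{2\pi}|\operatorname{Re}(e^{i\theta}z)|^p\,d\theta$. It then extends to $f:V\to L^p(Z)$, for any measure space $Z$, by integration over $Z$. This proves [8, Proposition 3.22] with a constant independent of $K$ and $s$.

### Reversible walks

Let $a$ be a symmetric finite measure on $V\times V$ whose marginal $\mu(u)=\sum_va(u,v)$ is positive. If the walk $a(u,v)/\mu(u)$ is irreducible, its spectral gap is
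$$\gamma=\min_{f\text{ nonconstant}}\frac{\frac12\sum_{u,v}a(u,v)|f(u)-f(v)|^2}{\operatorname{Var}_\mu f}.$$
As in [8], we allow an auxiliary measure $m$ of full support. Smallness and medians refer to $m$. Put
$$h=\min\{a(A\times A^c)/\mu(A):A\ne\emptyset\text{ small}\}\le1 .$$

**Theorem 4.** *Suppose that $h>0$. If $1\le p<\infty$ and $f:V\to\mathbb R$ has median $b$, then*
$$\sum_{u,v}a(u,v)|f(u)-f(v)|^p\ge\bigl((1+h)^{1/p}-(1-h)^{1/p}\bigr)^p\,\|f-b\|_{L^p(\mu)}^p .$$
*Consequently $\gamma\ge1-\sqrt{1-h^2}\ge h^2/2$. If $m=\mu$, then also $\gamma\le2h$.*

*Proof.* Let $g\ge0$ have small support. On $V\times V$ define
$$U(u,v)=\max\{g(u),g(v)\},\qquad W(u,v)=\min\{g(u),g(v)\}.$$
For $t>0$ and $A=\{g>t\}$,
$$a\{U>t\}=\mu(A)+a(A\times A^c)\ge(1+h)\mu(A),$$
$$a\{W>t\}=\mu(A)-a(A\times A^c)\le(1-h)\mu(A).$$
Integrating against $pt^{p-1}dt$ and using the triangle inequality gives
$$\|U-W\|_{L^p(a)}\ge\bigl((1+h)^{1/p}-(1-h)^{1/p}\bigr)\|g\|_{L^p(\mu)}.$$
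Since $(U-W)(u,v)=|g(u)-g(v)|$, the first claim follows from (3).

For $p=2$ the constant equals $2-2\sqrt{1-h^2}$, which gives the lower bound on $\gamma$. If $m=\mu$ and $A$ attains $h$, then $1_A$ has numerator $h\mu(A)$ and variance at least $\mu(A)/2$. Hence $\gamma\le2h$. ∎

This contains Proposition 3.2 and Theorem 3.7 of [8]. Combined with (4) for $\mu$ and the averaging over $\theta$, it also gives [8, Proposition 3.8].

For $m=\mu$ the bounds on $\gamma$ are classical; see [4, 7, 11]. The quantities $\mu(A)\pm a(A\times A^c)$ also appear in the evolving-set proof of [11]. For $p$-Cheeger inequalities proved by Hölder's inequality, see [5].

## 5. Generalised expanders

Let $(X_n,d_n,m_n)$ be finite metric spaces with measures, normalised to have total mass $1$. Write $\partial_RA=\{x\notin A:d_n(x,A)\le R\}$, and let $B(x,r)$ denote a closed ball. Assume:

- **(a)** $N(r):=\sup_n\sup_{x\in X_n}|B(x,r)|$ is finite for every $r$.
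- **(b)** $\eta_n:=\max_xm_n(x)$ tends to $0$.
- **(c)** There are $\varepsilon\in(0,1)$ and $R>0$ such that, for all $n$, we have $m_n(\partial_RA)>\varepsilon\,m_n(A)$ whenever $\frac14\le m_n(A)\le\frac12$.

Conditions (a) and (b) are called *uniformly bounded geometry* and *ghostliness* in [8]. Condition (c) is the case $\alpha=\frac14$ of the definition of *measured asymptotic expanders*.

**Theorem 5.** *There are numbers $r_n\to\infty$ and symmetric probability measures $\nu_n$ on $\{(x,y)\in X_n^2:d_n(x,y)>r_n\}$ with the following property. For every $1\le p<\infty$ and every $f:X_n\to L^p(Z)$,*
$$\sum_{x,y}\nu_n(x,y)\|f(x)-f(y)\|^p\le C\max_{d_n(x,y)\le R}\|f(x)-f(y)\|^p,$$
*where $C=2^{p+2}N(R)\bigl((1+\varepsilon/8)^{1/p}-1\bigr)^{-p}$.*

The proof deletes a maximal poorly expanding set, as in [6, 9], and discards nearby pairs, as in [12, §2.2]. Inequality (5) applies directly to what remains, because it needs no bound on measure ratios.

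*Proof.* Fix $n$ and write $X,m$ for $X_n,m_n$. Join distinct points at distance at most $R$, so that $\partial=\partial_R$. Put $\delta=\varepsilon/8$. Choose $F\subseteq X$ maximal under inclusion subject to
$$m(F)\le\tfrac58,\qquad m(\partial F)\le\delta\,m(F).$$
The empty set satisfies these conditions, so $F$ exists.

The set $G=X\setminus(F\cup\partial F)$ has mass at least $\frac14$, and $\partial G\subseteq\partial F$. If $m(F)\ge\frac14$, the lighter of $F$ and $G$ has mass in $[\frac14,\frac12]$. Then (c) gives $m(\partial F)>\varepsilon/4>\delta$, a contradiction. Hence $Y=X\setminus F$ has mass greater than $\frac34$.

Let $A\subseteq Y$ be nonempty with $m(A)\le m(Y)/2$. Then $m(F\cup A)\le(1+m(F))/2<\frac58$, so maximality gives
$$\delta\,m(F)+\delta\,m(A)<m(\partial(F\cup A))\le\delta\,m(F)+m(Y\cap\partial A).$$
Thus the graph induced on $Y$ satisfies the hypothesis of Proposition 2 with $c=\delta$. Its valency is at most $N(R)$. By (5),
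$$\sum_{x,y\in Y}m(x)m(y)\|f(x)-f(y)\|^p\le\frac C4\max_{d_n(x,y)\le R}\|f(x)-f(y)\|^p. \tag{6}$$

Let $r_n$ be the largest integer $r\in[-1,n]$ with $N(r)\eta_n\le\frac14$, where $N(-1)=0$. By (a) and (b), $r_n\to\infty$. The pairs in $Y\times Y$ at distance greater than $r_n$ have $(m\otimes m)$-measure at least $\frac9{16}-\frac14>\frac14$. Let $\nu_n$ be $m\otimes m$ conditioned on this set. The theorem follows from (6). ∎

If $\|f(x)-f(y)\|\le\rho_+(d_n(x,y))$ for a control function $\rho_+$, the bound in Theorem 5 is at most $C\sup_{t\le R}\rho_+(t)^p$, independently of $n$. This is the defining property of $L^p$-generalised expanders in [8, Definition 4.1]. We have therefore proved [8, Theorem 4.6], with the same measures $\nu_n$ for all $p$ and $\rho_+$.

**Remark.** We use the usual convention that control functions are nondecreasing; boundedness on bounded intervals suffices. The proof in [8] uses this convention implicitly. It is unnecessary for graph metrics, where only finitely many distances are at most $R$.

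For general metrics some such convention is needed. Rescale the $n$-th graph of an expander sequence by $\theta_n\in[1,2]$, with $\theta_n/\theta_k$ irrational for $n\ne k$. Set $\rho_+(j\theta_n)=n$ for all integers $j\ge1$. The map $x\mapsto2^{-1/p}n\,1_{\{x\}}\in\ell^p(X_n)$ is then controlled by $\rho_+$, but it puts all distinct points at distance $n$.
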